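\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[Birational invariance of positive scalar curvature]
{Birational invariance of positive scalar curvature for spin varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nothing}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Yam}{\mathscr{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\mult}{\operatorname{mult}}
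\newcommand{\ord}{\operatorname{ord}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{abstract}
We prove that if two smooth complex projective varieties are spin and birational,
then one admits a Riemannian metric of positive scalar curvature if and only if the
other does. If neither does, then their Yamabe invariants coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth complex projective surface, scalar curvature is governed by birational
geometry. A Riemannian metric of positive scalar curvature exists precisely when the
Kodaira dimension is $-\infty$, and in the remaining cases LeBrun showed that the
Yamabe invariant $\Yam$ depends only on the birational class \cite{LeB99}.
In higher dimension, the Kodaira dimension no longer decides the matter, and even
birational invariance fails as it stands. A smooth sextic fourfold is spin with
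$\widehat A=2$, so it has no metric of positive scalar curvature. Its blow-up at a
point is simply connected and non-spin, so it has one \cite{GL80}.

The question is thus whether birational invariance holds among spin varieties.
For a spin manifold of real dimension $2n\geq 6$ with fundamental group $\Gamma$,
the existence of positive scalar curvature depends only on its fundamental class in the
connective real $K$-homology $ko_{2n}(B\Gamma)$, by a theorem of Jung and Stolz.
The class of the Dolbeault operator in the complex $K$-homology of $B\Gamma$ is known to
be a birational invariant \cite{BW06}, \cite{Ros08} (cf.\ \cite{BP20}).
For the Dirac operator, the closest result that we know is due to Borisov and Libgober
\cite{BL08}. It gives the invariance of the higher $\widehat A$-genera under
$K$-equivalence, so it concerns special birational maps and does not see torsion.
We treat arbitrary birational maps and the full integral class, without any
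hypothesis on $\Gamma$.

\begin{thm}[Theorem \ref{t-ko}, Theorem \ref{t-main}]\label{t-intro1}
Let $X$ and $X'$ be birational smooth complex projective varieties of dimension
$n\geq 3$, both of which are spin. Let $\Gamma$ be their common fundamental group,
with classifying maps $u:X\to B\Gamma$ and $u':X'\to B\Gamma$.
\begin{enumerate}
\item For every spin structure on $X$, there is a spin structure on $X'$ such that
$u_*[X]=u'_*[X']$ in $ko_{2n}(B\Gamma)$.
\item $X$ admits a Riemannian metric of positive scalar curvature if and only if $X'$ does.
\item If they do not, then $\Yam(X)=\Yam(X')$.
\end{enumerate}
\end{thm}

By (1), the higher $\widehat A$-genera and the Rosenberg index in
$KO_{2n}(C^*_{\mathbb R}\Gamma)$ agree as well. From (3) we obtain a lower bound for the
Yamabe invariant of a spin variety with a smooth minimal model (Corollary \ref{c-bound}).

\subsection{Sketch of the proof}

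Surgery theory reduces (2) and (3) to (1). A factorisation into smooth blow-ups is
not well suited to (1), because a blow-up of a spin manifold in even codimension is not spin.
We connect $X$ and $X'$ through singular varieties instead.

A spin structure on $X$ is given by a rational $n$-form $s$ with
$\ddiv_X(s)=2\Theta_X$. This divisibility is inherited by every variety $V$ that occurs
in a minimal model program (MMP) starting from $X$. The argument has three parts.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The sheaf $\MO_V(\Theta_V)$ is self-dual for Grothendieck duality.
We attach to a self-dual complex a class in real $K$-homology, compatibly with
direct images (Proposition \ref{p-RR}). This gives $[V,s]\in ko_{2n}(V)$.
\item Since $\Theta_V$ is half of $K_V$, the Kawamata--Viehweg vanishing theorem applies
to it on both sides of a flip, whatever the sign of $K_V$ on the flipping curves.
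Hence the image of $[V,s]$ in $ko_{2n}(B\Gamma)$ is unchanged by a step of the MMP of any
klt pair. It is zero if $V$ is a Mori fibre space (Proposition \ref{p-step}).
\item If $K_X$ is pseudo-effective, then $s$ also defines a spin structure on $X'$
(Lemma \ref{l-parity}), and finitely many morphisms to which (b) applies connect $X$ to $X'$.
We do not need the existence of minimal models.
\end{enumerate}
The technique of following the cohomology of a Weil divisor through an MMP, with
all direct images vanishing on the final Mori fibre space, appears in
\cite{CTW17} and \cite{Tan22}. The construction of the chain in (c) adapts an argument
of \cite{Kaw08}.

\medskip

For non-projective manifolds, smooth blow-ups still determine the class up to multiples of the
generator $\eta\in ko_1(\mathrm{pt})=\Z/2$. This is enough for non-positive Yamabe invariants.

\begin{thm}[Theorem \ref{t-analytic}]\label{t-intro2}
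Let $X\dashrightarrow X'$ be a bimeromorphic map of compact complex manifolds of dimension
$n\geq3$. Assume that $X$ and $X'$ carry spin structures which agree on a dense Zariski
open subset. Then $u_*[X]-u'_*[X']\in\eta\cdot ko_{2n-1}(B\Gamma)$ and
\[
\min\{\Yam(X),0\}=\min\{\Yam(X'),0\}.
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item If the universal covers of both $X$ and $X'$ are non-spin, then (2) and (3) of
Theorem \ref{t-intro1} follow at once from known results \cite[\S2]{BR02}.
The relevant class then lies in $H_{2n}(B\Gamma,\Z)$, where its invariance is clear.
\item We do not treat non-spin varieties whose universal cover is spin.
We also leave open whether positive scalar curvature is preserved in the setting of
Theorem \ref{t-intro2}.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item Varieties are irreducible and defined over $\C$, and complex manifolds are connected.
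Topological invariants refer to the Euclidean topology.
For the MMP we follow \cite{KM98}. In a pair $(V,\Delta)$, the $\Q$-divisor $\Delta$ is
effective. A subscript, as in $\Delta_W$, indicates the strict transform on a birational model $W$.
\item A \emph{theta characteristic} on a complex manifold $X$ is a line bundle $\theta$ with an
isomorphism $\theta^{\otimes2}\simeq\omega_X$. These correspond to spin structures,
and the Dirac operator has the symbol of the Dolbeault operator twisted by $\theta$
\cite[\S2.1]{Hit74}.
\item We write $KO$ and $KU$ for real and complex topological $K$-theory, and $ko$ and $ku$ for
their connective covers. A closed spin manifold $M$ of real dimension $m$ has the
Atiyah--Bott--Shapiro fundamental class $[M]\in ko_m(M)$.
\item\label{n-conn} If $T$ is a finite CW complex of dimension at most $m$, then
\[
ko_m(T)\simeq KO_m(T)\qquad\text{and}\qquad ku_m(T)\simeq KU_m(T).
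\]
Indeed, the cofibres of $ko\to KO$ and $ku\to KU$ have homotopy only in negative degrees,
so the corresponding homology groups of $T$ vanish in degrees $\geq m$.
\item The \emph{Yamabe invariant} of a closed connected manifold $M$ of dimension $m\geq3$ is
\[
\Yam(M):=\sup_{\mathcal C}\ \inf_{g\in\mathcal C}\
\frac{\int_M\scal_g\,d\vol_g}{\vol(M,g)^{(m-2)/m}},
\]
where $\mathcal C$ runs over the conformal classes. It is positive if and only if $M$ admits
a metric of positive scalar curvature. We set $\Yam^-(M):=\min\{\Yam(M),0\}$.
If $\scal_g\geq-a$ with $a\geq0$, then H\"older's inequality gives
\begin{equation}\label{e-Holder}
\Yam(M)\geq-a\vol(M,g)^{2/m}.
\end{equation}
\end{enumerate}

\subsection{Scalar curvature and spin bordism}

\begin{nothing}[Surgery]\label{n-surgery}
Let $m\geq5$ and let $\Gamma$ be a finitely presented group.
We use the following results (see \cite[\S2]{BR02} for an account).
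\begin{enumerate}
\item Let $M$ and $N$ be closed connected $m$-manifolds such that $M$ is obtained from $N$ by
surgeries of codimension at least three. If $\Yam(N)>0$, then $\Yam(M)>0$ \cite{GL80}.
In general, $\Yam^-(M)\geq\Yam^-(N)$ \cite{PY99}.
\item Positive scalar curvature is preserved by connected sums \cite{GL80}.
If $\Yam(N')\geq0$, then $\Yam^-(N\#N')\geq\Yam^-(N)$ \cite{Kob87}.
\item Let $M$ and $N$ be closed connected spin $m$-manifolds which are spin bordant over $B\Gamma$.
If $\pi_1(M)\to\Gamma$ is an isomorphism, then $M$ is obtained from $N$ by surgeries of
codimension at least three.
\item Every element of the kernel of $\Omega_m^{\rm Spin}(B\Gamma)\to ko_m(B\Gamma)$ is represented
by a manifold of positive scalar curvature (Jung and Stolz; see \cite{Sto94}, \cite{Fuh13}).
\item The map $\Omega^{\rm Spin}_*(B\Gamma)\to ko_*(B\Gamma)$ is surjective after localisation
at $2$ \cite{ABP67}.
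\end{enumerate}
\end{nothing}

\begin{lem}\label{l-surgery}
Let $M$ and $M'$ be closed connected spin manifolds of dimension $m\geq5$, with maps
$u:M\to B\Gamma$ and $u':M'\to B\Gamma$ inducing isomorphisms on $\pi_1$.
Set $\delta:=u_*[M]-u'_*[M']\in ko_m(B\Gamma)$.
\begin{enumerate}
\item If $\delta=0$, then $\Yam(M)>0$ if and only if $\Yam(M')>0$.
\item If $\delta\in\eta\cdot ko_{m-1}(B\Gamma)$, then $\Yam^-(M)=\Yam^-(M')$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (2). Write $\delta=\eta y$. As $2\eta=0$, we may replace $y$ by an odd multiple.
By (\ref{n-surgery})(5), we may then assume that $y$ is the class of a closed spin manifold
$Q\to B\Gamma$. Thus $\delta$ is the class of $S^1\times Q$, where $S^1$ has the non-bounding
spin structure. By (\ref{n-surgery})(4), $M$ is spin bordant over $B\Gamma$ to
\[
M'\amalg(S^1\times Q)\amalg P,
\]
where $P$ has positive scalar curvature. Shrinking the circle and using \eqref{e-Holder},
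we see that each component of $S^1\times Q$ has $\Yam\geq0$.
Let $N$ be the connected sum of all the components of this disjoint union.
By (\ref{n-surgery})(1)--(3), we get $\Yam^-(M)\geq\Yam^-(N)\geq\Yam^-(M')$.
The opposite inequality holds by symmetry.

For (1), take $Q=\emptyset$. If $\Yam(M')>0$, then $\Yam(N)>0$, and hence $\Yam(M)>0$.
\end{proof}

\subsection{Self-dual complexes}

In this subsection, we prove a real form of the Riemann--Roch theorem of \cite{BFM79}.
The proof has the usual pattern for such theorems.
Closely related comparisons of direct images in motivic homotopy theory can be found in \cite{LR20}.

\begin{dfn}
Let $V$ be a projective variety with dualising complex $\omega_V^\bullet$, normalised so that
$\omega_V^\bullet=\omega_V[\dim V]$ if $V$ is smooth.
A \emph{self-dual complex of dimension $n$} on $V$ is an object $F\in D^b_{\rm coh}(V)$ with a
symmetric pairing $F\otimes^LF\to\omega_V^\bullet[-n]$ whose adjoint
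$F\to R\mathcal Hom(F,\omega_V^\bullet[-n])$ is an isomorphism.
\end{dfn}

For a morphism $f:V\to V'$ of projective varieties, Grothendieck duality makes $Rf_*F$ a
self-dual complex of dimension $n$ on $V'$. Direct images of symmetric pairings are compatible,
up to isometry, with composition, Tor-independent base change and the projection formula
\cite{CH11}.

\begin{nothing}[Grothendieck--Witt groups]\label{n-GW}
Let $M$ be a smooth quasi-projective variety and $V\subset M$ a closed subset.
For a line bundle $L$, let $\GW^r_V(M,L)$ be the Grothendieck--Witt group of perfect complexes
supported on $V$ with a non-degenerate symmetric pairing to $L[r]$ \cite{Sch17}.
We omit $L$ if $L=\MO_M$. There are comparison homomorphisms
\[
t:\GW^r_V(M)\to KO^{2r}(M,M\setminus V)
\]
with the following properties.
\begin{enumerate}
\item They commute with pull-backs, enlargement of supports, and products.
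\item Under $t$ and the usual map from algebraic $K_0$ to $KU^0\simeq KU^{2r}$, the forgetful map
corresponds to complexification, and the hyperbolic map $H$ corresponds to realification.
\end{enumerate}
These maps are induced by complex realisation. See \cite[\S2]{Zib11}, together with
\cite{PW18} for the ring spectrum representing Grothendieck--Witt groups and
\cite{ARO20} for its realisation.
\end{nothing}

Let $\nu$ be a vector bundle of rank $c$ on $M$ with zero section $z$, and let
$L^{\otimes2}\simeq\det\nu$. Since $z^!\MO=\det\nu\,[-c]$, the sheaf $z_*L$ has a
non-degenerate symmetric pairing to $\MO[c]$. It defines a class
$\kappa(\nu,L)\in\GW^c_M(\nu)$.

\begin{lem}\label{l-Thom}
The class $t(\kappa(\nu,L))$ is the Atiyah--Bott--Shapiro Thom class $U(\nu,L)$ of $\nu$
for the spin structure given by $L$.
\end{lem}

\begin{proof}
Write $t(\kappa)=a(\nu,L)\cdot U$ with $a(\nu,L)\in KO^0(M)$.
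The complexifications of $t(\kappa)$ and $U$ are both given by the Koszul complex
$\Lambda^\bullet\nu^\vee\otimes L$. Hence $a(\nu,L)$ is a characteristic class with
complexification $1$.
The pairs $(\nu,L)$ are torsors under $G=\{(g,\lambda)\in GL_c\times\mathbb G_m\mid\det g=\lambda^2\}$.
After passing to an affine bundle over $M$, any such torsor is pulled back from one of the
standard smooth varieties $B_j$ approximating $BG$. It is therefore enough to show that $a=1$ in
$\varprojlim KO^0(B_j)$. By the completion theorem \cite{AS69}, the complexification map
$\varprojlim KO^0(B_j)\to\varprojlim KU^0(B_j)$ is the completion of $RO(G_0)\to R(G_0)$,
where $G_0\subset G$ is a maximal compact subgroup.
The latter is an injection of finite $RO(G_0)$-modules, so its completion is injective.
\end{proof}

\begin{prop}\label{p-RR}
To each isometry class of self-dual complexes $F$ of dimension $n$ on a projective variety $V$,
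one can attach $\tau_V(F)\in KO_{2n}(V)$ in such a way that $\tau_V(0)=0$ and the following hold.
\begin{enumerate}
\item For any morphism $f:V\to V'$ of projective varieties, $f_*\tau_V(F)=\tau_{V'}(Rf_*F)$.
\item If $V$ is smooth of dimension $n$ and $\theta$ is a theta characteristic, then
$\tau_V(\theta)$ is the fundamental class of the corresponding spin structure.
\end{enumerate}
\end{prop}

\begin{proof}
\setcounter{step}{0}
Let $M$ be a smooth projective variety with a theta characteristic $\theta_M$, and let
$V\subset M$ be closed. For $r:=\dim M-n$ and $\xi\in\GW^r_V(M,\omega_M)$, set
\[
\xi_0:=\xi\otimes\theta_M^{-1}\in\GW_V^r(M),\qquad
\tau^M(\xi):=t(\xi_0)\cap[M]\in KO_{2n}(V).
\]
Let $(M',\theta_{M'},V')$ be another such triple and let $g:M\to M'$ be a morphism with
$g(V)\subset V'$. The main point is the equation
\begin{equation}\label{e-RR}
\tau^{M'}(g_*\xi)=g_*\tau^M(\xi).
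\end{equation}

\begin{step}\label{s-emb}
The equation \eqref{e-RR} holds if $g$ is a closed immersion.
\end{step}

We may assume that $V'=V$. Let $\nu$ be the normal bundle and set
$L:=\theta_M\otimes g^*\theta_{M'}^{-1}$, so that $L^{\otimes2}\simeq\det\nu$ and
$(g_*\xi)_0=g_*(\xi_0\otimes L)$. Under Poincar\'e duality, the identity of $KO_{2n}(V)$
corresponds to the Thom isomorphism
\[
{\rm Th}:KO^{*}(M,M\setminus V)\to KO^{*+2\operatorname{rank}\nu}(M',M'\setminus V)
\]
of $(\nu,L)$. We thus have to show that $t(g_*(\xi_0\otimes L))={\rm Th}(t(\xi_0))$.

Let $\widetilde g:M\times\A^1\to\mathcal M$ be the deformation to the normal bundle.
Its fibre over $1$ is $g$, its fibre over $0$ is the zero section of $\nu$, and its normal bundle
is ${\rm pr}_1^*\nu$. By the Thom isomorphism for $\widetilde g$, we can write
\[
t\bigl(\widetilde g_*{\rm pr}_1^*(\xi_0\otimes L)\bigr)={\rm Th}(x),\qquad
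x\in KO^{2r}(M\times\A^1,(M\setminus V)\times\A^1).
\]
The fibres of $\mathcal M\to\A^1$ are transversal to $\widetilde g$, so both sides commute with
restriction to them. Over $0$, the direct image is the product of $\kappa(\nu,L)$ with the pull-back
of $\xi_0$. Hence $x|_0=t(\xi_0)$ by Lemma \ref{l-Thom}.
Homotopy invariance gives $x|_1=t(\xi_0)$, as required.

\begin{step}\label{s-proj}
The equation \eqref{e-RR} holds for the projection $g:M=P\times M'\to M'$, where
$P=\mathbb P^{2k+1}$, $\theta_P=\MO(-k-1)$ and $\theta_M=\theta_P\boxtimes\theta_{M'}$.
\end{step}

We may assume that $V=P\times V'$. Let $\iota:M'\to P\times M'$ be a constant section.
We claim that $\GW^r_V(M)$ is generated by classes of the following three forms:
\[
\iota_*y,\qquad g^*y,\qquad H(\MO(j)\boxtimes w).
\]
Here $y$ is a Grothendieck--Witt class and $w$ is a $K$-theory class on $M'$, both supported
on $V'$. This is part of Walter's projective bundle theorem \cite{Wal03}, and we recall the reason.

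Let $\mathcal D$ and $\mathcal D'$ be the categories of perfect complexes supported on $V$ and $V'$.
The subcategories $\MO(j)\boxtimes\mathcal D'$ with $-k-1\leq j\leq k$ form a semiorthogonal
decomposition of $\mathcal D$. Those with $|j|\leq k$ generate a subcategory $\mathcal A$ stable
under duality. By the Koszul resolution of a point of $P$, the functor
$\iota_*:\mathcal D'\to\mathcal D/\mathcal A$ is isomorphic to $\MO(-k-1)[2k+1]\boxtimes(-)$.
Hence it is a duality preserving equivalence. The localisation theorem \cite[\S6]{Sch17} shows that
$\GW^r(\mathcal D)$ is generated by the images of $\iota_*$ and of $\GW^r(\mathcal A)$.
As duality exchanges $\MO(j)$ and $\MO(-j)$, the additivity theorem \cite[\S6]{Sch17} shows that
$\GW^r(\mathcal A)$ is generated by classes of the last two forms. This proves the claim.

We now compare $t(g_*(\xi_0\otimes\theta_P))$ with the topological Gysin image of $t(\xi_0)$ when
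$\xi_0$ is one of these generators.
For $\iota_*y$, they agree by Step \ref{s-emb} and $g\circ\iota={\rm id}$.
For $g^*y$, the former is zero because $R\Gamma(P,\theta_P)=0$.
The latter is $\alpha(P)\cdot t(y)$, where $\alpha(P)\in KO_{4k+2}({\rm pt})$ is the image of $[P]$.
This is zero because $P$ has positive scalar curvature \cite{Hit74}.
For $H(\MO(j)\boxtimes w)$, note that $H$ commutes with direct images and that realification
commutes with Gysin maps for spin orientations. By the Hirzebruch--Riemann--Roch theorem on $P$,
both classes are equal to $\chi(P,\theta_P(j))\cdot t(H(w))$.

\begin{step}
Construction of $\tau_V$.
\end{step}

Any $g$ is the composite of a closed immersion $M\to\mathbb P^{2k+1}\times M'$ and the projection.
Hence \eqref{e-RR} holds in general.
Given $V$ and $F$, choose a closed immersion $i:V\to M$ with $(M,\theta_M)$ as above, and set
$\tau_V(F):=\tau^M(i_*F)$.
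Let $f:V\to V'$ be a morphism and let $i':V'\to M'$ be such an immersion for $V'$.
Embed $V$ in $M\times M'$ by $(i,i'\circ f)$ and apply \eqref{e-RR} to the two projections.
We obtain $f_*\tau^M(i_*F)=\tau^{M'}(i'_*Rf_*F)$.
For $f={\rm id}$, this says that $\tau_V(F)$ is independent of the choices.
For general $f$, it gives (1). Taking $(M,\theta_M)=(V,\theta)$ gives (2).
\end{proof}

\subsection{Minimal model program}

\begin{nothing}[Results on klt pairs]\label{n-klt}
Let $(V,\Delta)$ be a projective $\Q$-factorial klt pair, and let $f:V\to Z$ be a morphism to a
normal projective variety with $f_*\MO_V=\MO_Z$.
\begin{enumerate}
\item For any $\Z$-divisor $D$, the sheaf $\MO_V(D)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}.
\item If $D$ is a $\Z$-divisor such that $D-(K_V+\Delta)$ is $f$-nef and $f$-big, then
$R^if_*\MO_V(D)=0$ for $i>0$ \cite[Theorem 1-2-5, Remark 1-2-6]{KMM87}.
\item If $-(K_V+\Delta)$ is $f$-nef and $f$-big, then $\pi_1(V)\to\pi_1(Z)$ is an isomorphism
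\cite{Tak03}.
\item We can run a $(K_V+\Delta)$-MMP over $Z$ with scaling. It terminates if $\Delta$ is $f$-big.
If $K_V+\Delta$ is not pseudo-effective over $Z$, then some such MMP ends with a Mori fibre space
\cite[Corollaries 1.4.2 and 1.3.3]{BCHM10}.
\end{enumerate}
Note that every divisor is $f$-big when $f$ is birational.
\end{nothing}

\begin{dfn}\label{d-adm}
A birational morphism $f:V\to Z$ of normal projective varieties is \emph{admissible} if
\begin{enumerate}
\item $V$ is $\Q$-factorial,
\item $-(K_V+\Delta)$ is $f$-nef for some klt pair $(V,\Delta)$, and
\item $K_V$ or $-K_V$ is $f$-nef.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l-adm}
Consider a step of the MMP of a projective $\Q$-factorial klt pair $(V,\Delta)$.
If it is a divisorial contraction, then it is admissible.
If it is a flip $V\to Z\leftarrow V^+$, then both morphisms are admissible.
\end{lem}

\begin{proof}
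All these morphisms have $\Q$-factorial source and relative Picard number one, so (1) and (3) of
Definition \ref{d-adm} hold. The condition (2) is clear except for $V^+\to Z$.
As $-(K_V+\Delta)$ is ample over $Z$, there is an effective $\Q$-divisor $G$ such that
$(V,\Delta+G)$ is klt and $K_V+\Delta+G$ is the pull-back of a $\Q$-Cartier $\Q$-divisor on $Z$.
Then $K_{V^+}+\Delta_{V^+}+G_{V^+}$ is the pull-back of the same divisor.
Thus $(V^+,\Delta_{V^+}+G_{V^+})$ is klt and satisfies (2).
\end{proof}

The next lemma is a standard substitute for the existence of minimal models.

\begin{lem}\label{l-scaling}
Let $X$ be a smooth projective variety with $K_X$ pseudo-effective. Let $A$ be an ample
$\Q$-divisor such that $(X,A)$ is klt and $K_X+A$ is nef.
Then finitely many steps of a $K_X$-MMP lead to a $\Q$-factorial terminal variety $Y$ with the
following property. For every sufficiently small rational $\epsilon>0$, there is a finite sequence
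of flips $Y\dashrightarrow Y_\epsilon$ such that $(Y_\epsilon,\epsilon A_{Y_\epsilon})$ is klt and
$K_{Y_\epsilon}+\epsilon A_{Y_\epsilon}$ is semi-ample and big.
\end{lem}

\begin{proof}
Run a $K_X$-MMP $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of $A$.
Let $\lambda_i$ be the least $\lambda\geq0$ such that $K_{X_i}+\lambda A_{X_i}$ is nef, and set
$\lambda_{-1}:=1$. Suppose that $\epsilon>0$ is rational and
$\lambda_i\leq\epsilon\leq\lambda_{i-1}$. Then $(X_i,\epsilon A_{X_i})$ is klt and
$K_{X_i}+\epsilon A_{X_i}$ is nef and big, hence semi-ample by the base point free theorem.
If the MMP terminates, take $Y=Y_\epsilon$ to be its end result.
Otherwise we have $\lambda_i\to0$. Indeed, if $\lim\lambda_i>\lambda>0$, then the sequence would be
an infinite $(K_X+\lambda A)$-MMP with scaling, contrary to (\ref{n-klt})(4).
Only finitely many steps are divisorial, and we take $Y$ to be a model beyond all of them.
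\end{proof}

\section{Invariance theorems for compact complex manifolds}

In this section, we prove Theorem \ref{t-intro2}. A blow-up of a spin manifold need not have a
theta characteristic, but it has a canonical rounding of one, and this suffices in complex
$K$-homology.

For a compact complex manifold $W$ of dimension $n$ and a line bundle $L$, let
$[W,L]\in KU_{2n}(W)=ku_{2n}(W)$ be the class of the Dolbeault operator twisted by $L$.
By the Riemann--Roch theorem for complex spaces \cite{Lev87}, if $\mu:W'\to W$ is a holomorphic map
of such manifolds and $R\mu_*L'\simeq L$, then
\begin{equation}\label{e-Levy}
\mu_*[W',L']=[W,L].
\end{equation}

\begin{nothing}[Rounded theta characteristics]\label{n-round}
Let $X$ be a compact complex manifold with a theta characteristic $\theta$, and let $U\subset X$ be
a dense Zariski open subset. Let $p:W\to X$ be a modification from a compact complex manifold which
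is an isomorphism over $U$, and let $j:U\to W$ be the inclusion.
Define $\theta_W\subset j_*(\theta|_U)$ as the subsheaf of sections whose square extends to a
holomorphic section of $\omega_W$. By the Riemann extension theorem,
\[
\theta_W=p^*\theta\otimes\MO_W\bigl(\lfloor\tfrac12K_{W/X}\rfloor\bigr),\qquad
\theta_W^{\otimes2}=\omega_W(-D_W),
\]
where $D_W$ is the sum of the prime divisors with odd coefficient in $K_{W/X}$.
By definition, $\theta_W$ and $D_W$ depend only on $U\subset W$ and the theta characteristic
$\theta|_U$.
\end{nothing}

\begin{lem}\label{l-blowup}
In the situation of {\rm(\ref{n-round})}, let $\mu:W'\to W$ be the blow-up along a connected
submanifold $C\subset W\setminus U$. Assume that $D_W$ is a simple normal crossing divisor and that
$C$ has normal crossings with it. Then $\mu_*[W',\theta_{W'}]=[W,\theta_W]$.
\end{lem}

\begin{proof}
Let $E$ be the exceptional divisor, $c$ the codimension of $C$, and $b$ the number of components of
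$D_W$ containing $C$. Then $0\leq b\leq c$. The square of a local generator of $\theta_W$ is a top
form with divisor $D_W$. Its pull-back has divisor $\mu_*^{-1}D_W+(c-1+b)E$. Hence
\[
\theta_{W'}=\mu^*\theta_W\otimes\MO_{W'}(eE),\qquad e:=\lfloor(c-1+b)/2\rfloor .
\]
Since $0\leq e\leq c-1$, we have $R\mu_*\MO_{W'}(eE)=\MO_W$. Now apply \eqref{e-Levy}.
\end{proof}

\begin{thm}\label{t-analytic}
Let $X\dashrightarrow X'$ be a bimeromorphic map of compact complex manifolds of dimension $n\geq3$,
which is an isomorphism on a common dense Zariski open subset $U$.
Let $\theta$ and $\theta'$ be theta characteristics on $X$ and $X'$ whose restrictions to $U$ are
isomorphic as theta characteristics. Let $u$ and $u'$ be the classifying maps to $B\Gamma$, where
$\Gamma$ is the common fundamental group. Then
\[
u_*[X]-u'_*[X']\in\eta\cdot ko_{2n-1}(B\Gamma)\qquad\text{and}\qquad\Yam^-(X)=\Yam^-(X').
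\]
\end{thm}

\begin{proof}
By Hironaka's theorem, we can turn $X\setminus U$ and $X'\setminus U$ into simple normal crossing
divisors by blowing up submanifolds which are disjoint from $U$ and have normal crossings with the
exceptional divisors. We apply the weak factorisation theorem \cite[Theorem 0.3.1]{AKMW02} to the
two resulting manifolds. It connects them by blow-ups and blow-downs through manifolds $W$, each of
which maps holomorphically to one of the two. Moreover, $W\setminus U$ is a simple normal crossing
divisor, and the centres lie in it and have normal crossings with it.

Altogether we obtain a chain $X=W_0,W_1,\dots,W_\ell=X'$. The sheaf $\theta_{W_i}$ is defined
unambiguously by $\theta|_U=\theta'|_U$, and any two consecutive members are related by a blow-up
as in Lemma \ref{l-blowup}. Since blow-ups induce isomorphisms on $\pi_1$, we get
\[
u_*[X,\theta]=u'_*[X',\theta']\quad\text{in }ku_{2n}(B\Gamma).
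\]
The two sides are the complexifications of $u_*[X]$ and $u'_*[X']$.
The first assertion now follows from the Bott exact sequence
\[
ko_{2n-1}(B\Gamma)\xrightarrow{\ \eta\ }ko_{2n}(B\Gamma)\longrightarrow ku_{2n}(B\Gamma).
\]
The second one follows from Lemma \ref{l-surgery}(2).
\end{proof}

\section{Invariance theorems for projective varieties}

The ambiguity by multiples of $\eta$ matters for positive scalar curvature. For instance,
Hitchin's obstruction in $ko_{8k+2}({\rm pt})$ is such a multiple. In this section, we remove both
this ambiguity and the assumption that the spin structures agree.
We first define fundamental classes of singular varieties and study them under the MMP
(Proposition \ref{p-step}). We then compare spin structures on birational models
(Lemma \ref{l-parity}) and prove the main theorem.

\begin{dfn}
Let $V$ be a normal projective variety of dimension $n$ and let $s$ be a nonzero rational $n$-form.
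We say that $s$ is \emph{even on $V$} if $\ddiv_V(s)=2\Theta_V$ for a $\Z$-divisor $\Theta_V$.
We call $(V,s)$ a \emph{spin variety} if, in addition, $\MO_V(\Theta_V)$ is Cohen--Macaulay.
\end{dfn}

If $(V,s)$ is a spin variety, then the Cohen--Macaulay property gives
\[
R\mathcal Hom(\MO_V(\Theta_V),\omega_V^\bullet[-n])
=\mathcal Hom(\MO_V(\Theta_V),\omega_V)\simeq\MO_V(\Theta_V).
\]
Hence $\MO_V(\Theta_V)$, with the pairing $(a,b)\mapsto abs$, is a self-dual complex of
dimension $n$. We set
\[
[V,s]:=\tau_V(\MO_V(\Theta_V))\in KO_{2n}(V)=ko_{2n}(V).
\]
If $V$ is smooth, then every theta characteristic $\theta$ is algebraic and arises in this way:
take $s$ to be the square of a rational section of $\theta$. In this case $[V,s]$ is the usual
fundamental class, by Proposition \ref{p-RR}(2).

If $s$ is even on $V$ and $V\dashrightarrow V'$ is a birational map whose inverse contracts no
divisor, then $s$ is even on $V'$.

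\begin{prop}\label{p-step}
Let $V$ be a projective $\Q$-factorial klt variety of dimension $n$, and let $s$ be even on $V$.
Then $(V,s)$ is a spin variety, and the following hold.
\begin{enumerate}
\item If $f:V\to Z$ is admissible, then $(Z,s)$ is a spin variety and $f_*[V,s]=[Z,s]$.
\item If $f:V\to Z$ is a $K_V$-Mori fibre space, then $f_*[V,s]=0$ in $ko_{2n}(Z)$.
\end{enumerate}
In both cases, $f$ induces an isomorphism $\pi_1(V)\simeq\pi_1(Z)$.
\end{prop}

\begin{proof}
The first and last assertions follow from (\ref{n-klt})(1) and (\ref{n-klt})(3).
We take $K_V=2\Theta_V$.

For (1), we first check that $R^if_*\MO_V(\Theta_V)=0$ for $i>0$.
If $-K_V$ is $f$-nef, then so is $\Theta_V-K_V=-\frac12K_V$, and we apply (\ref{n-klt})(2) to
$(V,0)$. If $K_V$ is $f$-nef, take $\Delta$ as in Definition \ref{d-adm}. Then
\[
\Theta_V-(K_V+\Delta)=\tfrac12K_V-(K_V+\Delta)
\]
is $f$-nef, and we apply (\ref{n-klt})(2) to $(V,\Delta)$.

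Hence the self-dual complex $Rf_*\MO_V(\Theta_V)$ is a single sheaf $\mathcal G$.
In particular, $R\mathcal Hom(\mathcal G,\omega_Z^\bullet[-n])$ is concentrated in degree zero.
By local duality, $\mathcal G$ is maximal Cohen--Macaulay, and hence reflexive.
The morphism $f$ is an isomorphism over an open subset $Z^\circ$ whose complement has codimension
at least two. Therefore $\mathcal G=\MO_Z(\Theta_Z)$, and $(Z,s)$ is a spin variety.
The pairing induced from $V$ and the pairing $(a,b)\mapsto abs$ are both given by homomorphisms
$\mathcal G\to\mathcal Hom(\mathcal G,\omega_Z)$ of torsion free sheaves.
They agree on $Z^\circ$, so they are equal. Now (1) follows from Proposition \ref{p-RR}(1).

For (2), the divisor $\Theta_V-K_V$ is $f$-ample, so the higher direct images of $\MO_V(\Theta_V)$
vanish by (\ref{n-klt})(2). As $-\Theta_V$ is $f$-ample and the generic fibre has positive
dimension, $f_*\MO_V(\Theta_V)$ vanishes too. Thus $Rf_*\MO_V(\Theta_V)=0$, and
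Proposition \ref{p-RR}(1) gives $f_*[V,s]=0$ in $KO_{2n}(Z)=ko_{2n}(Z)$.
\end{proof}

\begin{lem}\label{l-parity}
Let $X$ and $X'$ be birational smooth projective varieties with pseudo-effective canonical divisors.
Assume that $X'$ is spin. If $s$ is even on $X$, then $s$ is even on $X'$.
\end{lem}

\begin{proof}
We use the negative part $N_\sigma(D)\geq0$ of Nakayama's decomposition of a pseudo-effective
divisor $D$. Let $\mu:W'\to W$ be a birational morphism of smooth projective models of $X$.
By \cite[III.5.14, III.5.16]{Nak04}, we have $N_\sigma(K_{W'})=N_\sigma(\mu^*K_W)+K_{W'/W}$, and
$N_\sigma(\mu^*K_W)-\mu^*N_\sigma(K_W)$ is effective and $\mu$-exceptional.
For a divisorial valuation $v=\ord_F$, where $F$ is a prime divisor on such a model $W$, the number
\[
\sigma(v):=\mult_FN_\sigma(K_W)\geq0
\]
is therefore independent of $W$. Moreover, if $v$ is exceptional over $X$, then its discrepancy is
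at least one, and hence
\begin{equation}\label{e-sigma}
\sigma(v)\geq1+\sum_Pv(P)\,\sigma(\ord_P),
\end{equation}
where $P$ runs over the prime divisors on $X$.

Take a form $s'$ which is even on $X'$, and consider the rational function $h:=s/s'$.
Let $\mathcal S$ be the set of divisorial valuations $v$ such that $v(h)$ is odd.
It suffices to prove that $\mathcal S$ is empty. Suppose not, and choose $v\in\mathcal S$ with
$\sigma(v)<1+\inf_{\mathcal S}\sigma$.

As $X$ is smooth, we have $v(h)=\sum_P\ord_P(h)\,v(P)$ with $v(P)\in\Z_{\geq0}$.
So there is a prime divisor $P$ on $X$ with $\ord_P\in\mathcal S$ and $v(P)\geq1$.
If $v$ were exceptional over $X$, then \eqref{e-sigma} would give $\sigma(v)\geq1+\sigma(\ord_P)$,
against the choice of $v$. Thus $v$ is a divisor on $X$, and $s$ has even order along it.
By the same argument, $v$ is a divisor on $X'$, and $s'$ has even order along it.
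Then $v(h)$ is even, which is a contradiction.
\end{proof}

\begin{thm}\label{t-ko}
Let $X$ and $X'$ be birational smooth projective varieties of dimension $n$, both of which are spin.
Identify $\pi_1(X)=\pi_1(X')=:\Gamma$ by the birational map, and let $u$ and $u'$ be the classifying
maps. Then for every spin structure on $X$ there is a spin structure on $X'$ such that
\[
u_*[X]=u'_*[X']\quad\text{in }ko_{2n}(B\Gamma).
\]
\end{thm}

\begin{proof}
\setcounter{step}{0}
Let the spin structure on $X$ be given by a form $s$ which is even on $X$.
Suppose that a variety $V$ is joined to $X$ by a chain of admissible morphisms, pointing in either
direction, and that $s$ is even on all the members of the chain. By Proposition \ref{p-step}, the
chain identifies $\pi_1(V)$ with $\Gamma$, and the classifying map $u_V:V\to B\Gamma$ satisfies
\begin{equation}\label{e-chain}
(u_V)_*[V,s]=u_*[X].
\end{equation}
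The identification of fundamental groups does not depend on the chain, and for smooth $V$ it is the
usual one. Indeed, the fundamental group of a common dense Zariski open subset surjects onto those
of all the normal varieties involved.

\begin{step}\label{s-uniruled}
The assertion holds if $K_X$ is not pseudo-effective.
\end{step}

By (\ref{n-klt})(4), a $K_X$-MMP ends with a Mori fibre space $f:V\to Z$.
The form $s$ is even on all the birational models in this MMP, so \eqref{e-chain} holds for $V$ by
Lemma \ref{l-adm}. Since $\pi_1(V)\simeq\pi_1(Z)$, the map $u_V$ factors through $f$ up to homotopy.
Hence $u_*[X]=0$ by Proposition \ref{p-step}(2).
As $K_{X'}$ is not pseudo-effective either, we also have $u'_*[X']=0$ for every spin structure
on $X'$. This proves Step \ref{s-uniruled}.

\medskip

From now on, $K_X$ and $K_{X'}$ are pseudo-effective. By Lemma \ref{l-parity}, $s$ is even on $X'$,
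and we give $X'$ the spin structure defined by $s$.
Apply Lemma \ref{l-scaling} to $X$ and $X'$, with ample $\Q$-divisors $A$ and $A'$.
Denote the resulting models by $Y,Y_\epsilon$ and $Y',Y'_\epsilon$.

\begin{step}\label{s-small}
The map $Y\dashrightarrow Y'$ is an isomorphism in codimension one.
\end{step}

Take a common resolution $p:W\to Y$ and $q:W\to Y'$, and write
\[
K_W=p^*K_Y+E=q^*K_{Y'}+E'.
\]
As $Y$ and $Y'$ are terminal, $E$ and $E'$ are effective, and their components are exactly the
exceptional divisors of $p$ and $q$, respectively.
Suppose that a prime divisor $F$ on $W$ is $q$-exceptional but not $p$-exceptional.
Let $\epsilon>0$ be a small rational number. Since $Y\dashrightarrow Y_\epsilon$ is an isomorphism
in codimension one and $K_{Y_\epsilon}+\epsilon A_{Y_\epsilon}$ is semi-ample, there is an effective
$\Q$-divisor $B_\epsilon\sim_\Q K_Y+\epsilon A_Y$ whose support does not contain $p(F)$.
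Then $G_\epsilon:=p^*B_\epsilon+E$ is effective, $\mult_FG_\epsilon=0$, and
\[
G_\epsilon-E'-\epsilon p^*A_Y\sim_\Q q^*K_{Y'}.
\]
The left hand side is therefore the pull-back of its push-forward to $Y'$.
As $Y'$ is $\Q$-factorial, this reads
\[
G_\epsilon=E'+q^*q_*G_\epsilon+\epsilon\,(p^*A_Y-q^*q_*p^*A_Y).
\]
We have $\mult_FE'>0$ and $q^*q_*G_\epsilon\geq0$. Hence $\mult_FG_\epsilon>0$ for sufficiently
small $\epsilon$, which is absurd. Exchanging the roles of $Y$ and $Y'$, we obtain
Step \ref{s-small}.

\begin{step}\label{s-connect}
The varieties $X$ and $X'$ are joined by a chain of admissible morphisms such that $s$ is even on all
of its members.
\end{step}

By Step \ref{s-small}, the strict transform $A'_Y$ of $A'_{Y'}$ is big.
Fix a rational $\epsilon>0$ so small that $V':=Y'_\epsilon$ is defined and $(Y,\Delta)$ is klt for
$\Delta:=\epsilon A'_Y$. The divisor $K_Y+\Delta$ is big. By (\ref{n-klt})(4), a
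$(K_Y+\Delta)$-MMP ends with a model $V$ on which $K_V+\Delta_V$ is nef and big, hence semi-ample.
This MMP preserves the section ring of $K_Y+\Delta$, and $Y$ is isomorphic to $V'$ in codimension
one. Thus $K_V+\Delta_V$ and $K_{V'}+\Delta_{V'}$ have the same section ring.
If $Z$ denotes its $\operatorname{Proj}$, then we obtain birational morphisms
\[
V\longrightarrow Z\longleftarrow V'
\]
such that $K_V+\Delta_V$ and $K_{V'}+\Delta_{V'}$ are the pull-backs of $K_Z+\Delta_Z$.

These two morphisms might not satisfy Definition \ref{d-adm}(3). We therefore run a $K_V$-MMP and a
$K_{V'}$-MMP over $Z$ with scaling. By (\ref{n-klt})(4), they end with models $V_1$ and $V'_1$ whose
canonical divisors are nef over $Z$. The divisors $K_{V_1}+\Delta_{V_1}$ and
$K_{V'_1}+\Delta_{V'_1}$ are still the pull-backs of $K_Z+\Delta_Z$, so the corresponding pairs are
klt. Hence $V_1\to Z$ and $V'_1\to Z$ are admissible. We have constructed
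\[
X\dashrightarrow Y\dashrightarrow V\dashrightarrow V_1\longrightarrow Z\longleftarrow
V'_1\dashleftarrow V'\dashleftarrow Y'\dashleftarrow X'.
\]
Each dashed arrow consists of finitely many steps of the MMP of a $\Q$-factorial klt pair, so it is
a chain of admissible morphisms by Lemma \ref{l-adm}.
Every member of the resulting chain is obtained from $X$ or from $X'$ without extracting a divisor.
As $s$ is even on both $X$ and $X'$, it is even on every member. This proves Step \ref{s-connect}.

\medskip

The theorem follows from Step \ref{s-uniruled}, Step \ref{s-connect} and \eqref{e-chain}.
\end{proof}

\begin{thm}\label{t-main}
Let $X$ and $X'$ be birational smooth projective varieties of dimension $n\geq3$, both of which are
spin. Then $X$ admits a Riemannian metric of positive scalar curvature if and only if $X'$ does.
If they do not, then $\Yam(X)=\Yam(X')$.
\end{thm}

\begin{proof}
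Choose spin structures as in Theorem \ref{t-ko}, and apply both parts of Lemma \ref{l-surgery}
with $m=2n\geq6$ and $\delta=0$.
\end{proof}

For $n=2$, the right hand side of the following inequality is the value of the Yamabe invariant
computed in \cite{LeB99}.

\begin{cor}\label{c-bound}
Let $X$ be a smooth projective variety of dimension $n\geq3$ which is spin.
Assume that $X$ is birational to a smooth projective variety $X'$ with $K_{X'}$ nef. Then
\[
\Yam(X)\geq-4\pi n\left(\frac{\vol(K_X)}{n!}\right)^{1/n}.
\]
In particular, $\Yam(X)\geq0$ if $X$ is not of general type.
\end{cor}

\begin{proof}
As $K_{X'}$ is nef, the negativity lemma gives $K_{W/X'}\geq K_{W/X}$ on a common resolution $W$.
Hence $X'\dashrightarrow X$ contracts no divisor, and $X'$ is spin.
By Theorem \ref{t-main}, it suffices to prove the inequality for $X'$.
Fix a K\"ahler form $\chi$ on $X'$ and $\epsilon>0$.
By the Aubin--Yau theorem, the K\"ahler class $2\pi c_1(K_{X'})+\epsilon[\chi]$ contains a K\"ahler
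form $\omega$ with ${\rm Ric}(\omega)=-\omega+\epsilon\chi$.
Its Riemannian scalar curvature is at least $-2n$. As $\epsilon\to0$, its volume tends to
$(2\pi)^nK_{X'}^n/n!=(2\pi)^n\vol(K_X)/n!$. We conclude by \eqref{e-Holder}.
\end{proof}

\end{document}
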